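\documentclass[preprint,aps,prd,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\begin{document}
\title{Entropy bounds and the generalized second law for boxes of quantum matter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pelath and Wald showed that the generalized second law holds when a thick box is lowered toward a black hole and dropped in. Their argument treats thermal matter as a homogeneous fluid and relies on the Unruh-Wald bound, according to which a box cannot hold more entropy than the same volume of that fluid at the same energy. This bound has been disputed, particularly for flat or elongated boxes, and later derivations of the second law bypass it. We prove the bound here in local quantum field theory, for the vacuum-subtracted entropy of states that coincide with the vacuum outside the box. It holds, with no surface correction, for rectangular boxes of any size and proportions. It follows that, in the near-horizon approximation, a box of entropy $S$ and volume $V$ released with its bottom at proper distance $l_1$ from the horizon raises the black hole entropy by at least $S+2\pi l_1Ve(S/V)$, where $e(s)$ is the energy density of thermal matter of entropy density $s$. The coefficient of the extra term is optimal. We also prove Bekenstein's bound with a radius that measures how far the box must be moved in order to clear itself. This radius never exceeds the half-width that appears in Longo's theorem, and it can be smaller by an arbitrarily large factor.
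\end{abstract}
\maketitle

\section{Introduction}

The thermodynamic interpretation of black holes depends on the {\it generalized second law} (GSL). According to this law, the sum
\begin{equation}
S'=S+S_{\rm bh}
\end{equation}
of the entropy of the matter outside a black hole and one quarter of the area of its horizon cannot decrease. (We set $G=c=\hbar=k=1$.)

The oldest test of the GSL is to lower a box of energy $E$ and entropy $S$ toward the horizon and let it go \cite{bek73}. Bekenstein \cite{bek81} argued that the law survives this test because a box of size $R$ always obeys
\begin{equation}
S\le 2\pi RE .
\label{bek}
\end{equation}
Unruh and Wald \cite{uw82,uw83} argued that it survives because of the buoyancy of the thermal atmosphere of the black hole. The restriction on the box that they needed was
\begin{equation}
S\le V s(E/V),
\label{uw}
\end{equation}
where $V$ is the volume of the box and $s(e)$ is the entropy density of unconstrained thermal matter at energy density $e$. In answer to \cite{bek94}, Pelath and Wald \cite{pw} proved that $\Delta S'\ge0$ when a ``thick'' box is dropped in. They also showed that eq.\ (\ref{bek}) follows from the thermal bound for boxes that float near the horizon in an atmosphere of radiation. Their analysis assumes that the matter which maximizes the entropy in a finite box is a locally homogeneous fluid obeying the Gibbs-Duhem relation.

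However, this assumption is open to question. Bekenstein \cite{bek99} observed that the wavelengths in the atmosphere are typically longer than the box, so that a fluid description fails. He also pointed to exceptions to eq.\ (\ref{uw}) for boxes with very unequal sides, where boundary conditions matter. A derivation of eq.\ (\ref{uw}) from the ordinary second law, CPT symmetry and a further condition on matter was proposed in \cite{cpt}. For quantum many-body systems, entanglement has recently been bounded by the thermal entropy of auxiliary systems with boundaries \cite{ga}. We know of no earlier field-theoretic proof of eq.\ (\ref{uw}) itself, in which a finite box is compared with the bulk equation of state.

The subject has since taken a different course. Following Marolf, Minic and Ross \cite{mmr}, Casini \cite{casini} subtracted the entropy of the vacuum and identified $\Delta S'$ with a relative entropy. The inequality $\Delta S'\ge0$ then holds without a fluid model, and it is now known in considerable generality \cite{wall,lx,kf}. Blanco and Casini \cite{bc} derived a version of eq.\ (\ref{bek}) by comparing two half-spaces. Longo \cite{longo} proved eq.\ (\ref{bek}) for the relative entropy of localized states in any local theory, with $2R$ the width of the box (see also \cite{hl,hlm}). These results do not involve the equation of state, and they leave eq.\ (\ref{uw}) undecided.

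The purpose of this paper is to prove eq.\ (\ref{uw}) and to strengthen both conclusions of \cite{pw}. We shall use the fact that operations performed in a box commute with operations performed in a displaced copy of it. Filling space with such copies gives eq.\ (\ref{uw}), which in turn gives
\begin{equation}
\Delta S_{\rm bh}\ge S+2\pi l_1\,V e(S/V)
\label{main}
\end{equation}
for a box of any thickness whose bottom is at proper distance $l_1$ from the horizon. Here $e(s)$ is the inverse of $s(e)$. Using a single displaced copy gives eq.\ (\ref{bek}), with a radius that improves on that of \cite{longo} for non-convex boxes. As in the earlier work, we neglect the self-gravity of the box. Equation (\ref{main}) also uses the near-horizon approximation of \cite{bek94} and of Section III of \cite{pw}. Outside of that approximation we recover only the known result $\Delta S'\ge0$.

In the next section, we define the energy and entropy of a box. Equation (\ref{uw}) is proven in Section III and eq.\ (\ref{main}) in Section IV. Bekenstein's bound is treated in Section V.

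\section{Boxes of quantum matter}

Consider a local quantum field theory in Minkowski spacetime \cite{haag}. To each bounded open subset $B$ of the surface $t=0$ there corresponds the von Neumann algebra $\A(B)$ of observables in its domain of dependence. Let $B_\epsilon$ denote the $\epsilon$-neighborhood of $B$. We make three standard assumptions. (i) $\A(B)$ grows with $B$, and the algebras of disjoint sets commute. (ii) Translations are implemented by unitaries $\exp[i(tH-{\bf x}\cdot{\bf \Pi})]$, with $H\ge|{\bf \Pi}|$, which leave the vacuum vector $\Omega$ invariant. Spatial translations carry $\A(B)$ to $\A(B+{\bf x})$, and the time evolution $\alpha_t$ carries $\A(B)$ into $\A(B_\epsilon)$ for $|t|\le\epsilon$. (iii) $\Omega$ is cyclic, and hence separating, for each $\A(B)$. We write $\omega$ for the vacuum state.

Following Page \cite{page} and Longo \cite{longo}, we describe a box by a state that looks like the vacuum from outside. A {\it filling} of $B$ is a density matrix $\rho$, of finite rank and finite energy $E=\Tr\,\rho H$, that agrees with $\omega$ on the commutant $\A(B)'$. No boundary conditions are imposed on the fields. Any walls are part of the filling, and their energy is included in $E$. The fillings are precisely the finite energy states of the form\footnote{Given a purification $\Psi$ of $\rho$, the rule $XA'\Omega=A'\Psi$ for $A'\in\A(B)'$ defines an isometry which commutes with $\A(B)'$. Its components $A_i$ therefore lie in $\A(B)$. The converse is immediate.}
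\begin{equation}
\rho=\sum_{i=1}^d A_i|\Omega\rangle\langle\Omega|A_i^*,\qquad A_i\in\A(B),\qquad \sum_iA_i^*A_i=1 .
\end{equation}
It is convenient to record the label $i$ in an auxiliary $d$-dimensional ``register'' with matrix algebra $M_d$. We set $X=\sum_i|i\rangle\otimes A_i$, so that $X^*X=1$ and the vector $\Psi=X\Omega$ purifies $\rho$.

Let $D(\cdot\|\cdot)$ denote Araki's relative entropy. For any von Neumann algebra $\N$ of the field we define
\begin{equation}
S_\N=D(\Psi\|\Tr\otimes\rho)_{M_d\otimes\N},\qquad S=S_{\A(B)} .
\label{defS}
\end{equation}
This is minus the conditional entropy of the register given $\N$. It lies between $-\ln d$ and $\ln d$ and does not depend on the choice of purification. If $\N$ admits density matrices, then $S_\N$ is the entropy of $\N$ minus the entropy of $M_d\otimes\N$. If, in addition, $\N$ contains the $A_i$, the latter equals the entropy of $\N$ in the vacuum, since $X$ is an isometry. Thus $S$ is the vacuum-subtracted entropy of the box \cite{mmr,casini}, written in a form that needs no cutoff. When $\N$ contains all bounded operators, $S_\N$ is the von Neumann entropy $S_{\rm vN}$ of $\rho$.

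We shall use four properties of $D$, all of which can be found in \cite{op}. It cannot increase under restriction to a subalgebra or under any other quantum channel. It is jointly lower semicontinuous under pointwise convergence of its arguments. For a normal state $\psi$ on $M_d\otimes\N$ and a normal positive functional $\sigma$ on $\N$, it obeys the chain rule
\begin{equation}
D(\psi\|\Tr\otimes\sigma)=D(\psi\|\Tr\otimes\psi|_\N)+D(\psi|_\N\|\sigma).
\label{chain}
\end{equation}
Finally, if $\psi$ is given by a vector $\Psi$ which induces the state $\psi'$ on the commutant, then $D(\psi\|\sigma)=-\langle\Psi,\ln\Delta(\sigma/\psi')\Psi\rangle$, where $\Delta(\sigma/\psi')=\Delta(\psi'/\sigma)^{-1}$ is the spatial derivative.

It follows that $S_\N$ increases with $\N$ and is lower semicontinuous in the state. If there are two registers, the chain rule and monotonicity give, in an obvious notation,
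\begin{equation}
S^{12}_\N=S^1_\N+S^2_{M_d\otimes\N}\ge S^1_\N+S^2_\N .
\label{super}
\end{equation}
Now suppose that $\N$ contains the $A_i$ and that $\Omega$ is cyclic and separating for $\N$, with modular operator $\Delta_\N$. Since $\Psi$ induces the vacuum state on $\N'$, the spatial derivative that computes $D(\Psi\|\Tr\otimes\omega)$ is $1\otimes\Delta_\N$. The chain rule then yields Casini's identity in the form
\begin{equation}
-\langle\Psi,\ln\Delta_\N\,\Psi\rangle=D(\Psi\|\Tr\otimes\omega)_{M_d\otimes\N}=S_\N+D(\rho\|\omega)_\N .
\label{casini}
\end{equation}

The meaning of $S$ is clearest when the box is prepared in microstates $\omega_i$, given by vectors $u_i\Omega$ with $u_i\in\A(B)$ unitary, with probabilities $p_i$. The left side of eq.\ (\ref{casini}) for $\N=\A(B)$ is then $\sum_ip_iD(\omega_i\|\omega)$, which is finite by Section V. Donald's identity \cite{op} writes this sum as $\sum_ip_iD(\omega_i\|\rho)+D(\rho\|\omega)$. Hence $S=\sum_ip_iD(\omega_i\|\rho)$ is the Holevo information of the box, the quantity used in \cite{bousso,hw}. It reduces to $-\sum_ip_i\ln p_i$ to the extent that the microstates can be told apart by measurements within the box.

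\section{Validity of the Unruh-Wald bound}

In \cite{pw}, unconstrained thermal matter is the state of greatest entropy at given energy and volume. We keep this definition but apply it only in the limit of infinite volume. Let $F(T,L)$ be the supremum of $S-E/T$ over all fillings of a cube of side $L$. We define the pressure, entropy density and energy density by
\begin{equation}
P(T)=T\liminf_{L\to\infty}\frac{F(T,L)}{L^3},\qquad
s(e)=\inf_{T>0}\frac{e+P(T)}{T},\qquad
e(s)=\sup_{T>0}\,[Ts-P(T)] .
\label{eos}
\end{equation}
At a temperature where either extremum is attained, the Gibbs-Duhem relation $e+P-Ts=0$ holds. The relation of $P$ to the usual partition function will be established below.

Let $V$ be the infimum of the volume per cell over all lattices for which the translates of $B$ are separated by a positive distance. For a rectangular box, or any other convex body that tiles space by lattice translations, $V$ is just the volume of the box. For a ball it is about $1.35$ times the volume. We shall prove that {\it the lower limit in eq.\ (\ref{eos}) is a limit, and every filling of $B$ satisfies}
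\begin{equation}
TS\le E+P(T)V\qquad\text{for all }T>0 .
\label{PV}
\end{equation}
This is equivalent to eq.\ (\ref{uw}), and also to $E\ge Ve(S/V)$. The strategy is that of P\'olya's bound on the eigenvalues of a tiling domain \cite{polya} and of Fisher's construction of the thermodynamic limit \cite{fisher}. The difference is that here there are no walls to decouple the cells, which remain entangled with one another through the vacuum.

To begin, we show that it suffices to consider {\it smooth} fillings, for which $\alpha_t(X)$ is differentiable in norm. (A dot will denote the derivative at $t=0$.) More precisely, given a filling of $B$ and any $\epsilon>0$, we construct a smooth filling of $B_\epsilon$ with energy at most $E+\epsilon$ and entropy at least $S-\epsilon$. Let $f\ge0$ be a smooth function of unit integral supported in $(-1,1)$. For $\eta<\epsilon$, put $f_\eta(t)=f(t/\eta)/\eta$ and
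\begin{equation}
X_\eta=\int f_\eta(t)\,\alpha_t(X)\,dt,\qquad C=X_\eta^*X_\eta,\qquad A_0=(1-\lambda^2C)^{1/2},
\end{equation}
where $0<\lambda<1$. Since $0\le C\le1$, the operator $A_0$ and the components of $\lambda X_\eta$ together define a smooth filling of $B_\epsilon$. The vector $X_\eta\Omega=\int f_\eta(t)e^{itH}\Psi\,dt$ contributes at most $E$ to its energy. To estimate the contribution of $A_0\Omega$, let $m=\sup_{|t|\le2\eta}\|(e^{itH}-1)\Psi\|$. By dominated convergence,
\begin{equation}
m^2\le4\langle\Psi,\min(1,\eta^2H^2)\Psi\rangle=o(\eta).
\label{m}
\end{equation}
For $|t|,|t'|\le\eta$ we have
\begin{equation}
\|[\alpha_t(X)^*\alpha_{t'}(X)-1]\Omega\|\le\|[\alpha_{t'}(X)-\alpha_t(X)]\Omega\|\le m .
\end{equation}
Now $C$ is the integral of $\alpha_t(X)^*\alpha_{t'}(X)$ against a probability density. Similarly, $\dot C$ is its integral against a kernel of total integral zero and $L^1$ norm at most $k/\eta$, where $k=2\int|f'|$. Consequently,
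\begin{equation}
\|(C-1)\Omega\|\le m,\qquad\|\dot C\|\le k/\eta,\qquad\|\dot C\Omega\|\le km/\eta .
\end{equation}
These bounds imply $\|(C^j-1)\Omega\|\le jm$ and $\|\dot CC^j\Omega\|\le(j+1)km/\eta$, so the Leibniz rule gives $\|HC^j\Omega\|\le j^2km/\eta$. The Taylor coefficients of $(1-y)^{1/2}$ are at most $1$ in magnitude. Hence the vector $\xi=[A_0-(1-\lambda^2)^{1/2}]\Omega$ obeys $\|\xi\|\le am$ and $\|H\xi\|\le akm/\eta$, where $a=\sum_jj^2\lambda^{2j}$. By eq.\ (\ref{m}), at fixed $\lambda$,
\begin{equation}
\langle A_0\Omega,HA_0\Omega\rangle=\langle\xi,H\xi\rangle\le a^2km^2/\eta\to0\qquad(\eta\to0).
\end{equation}
If we let $\eta\to0$ and then $\lambda\to1$, the purification of the new filling converges to $\Psi$. The claim about the entropy therefore follows from lower semicontinuity on $\A(B)$ and the inclusion $\A(B)\subset\A(B_\epsilon)$.

Next, choose a lattice, of cell volume $v$, for which the translates of $B$ are separated by a positive distance. Take $\epsilon$ so small that the translates of $B_{2\epsilon}$ are disjoint, and let $\tilde X$ be the smooth filling just constructed, with energy $\tilde E$ and entropy $\tilde S$. A cube of side $L$ contains $n$ of these translates, with $n/L^3\to1/v$. Give each its own register and its own copy $X_j$ of $\tilde X$. The components of different $X_j$ commute, so $Y=X_1\cdots X_n$ is an isometry and defines a filling of the cube. The components of $\dot X_j$ also commute with those of the other copies. Hence
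\begin{equation}
Y^*HY-H=-iY^*\dot Y=\sum_{j=1}^nh_j,\qquad h_j=-iX_j^*\dot X_j ,
\label{energy}
\end{equation}
where $h_j$ is the translate to the $j$th cell of a bounded operator $h\in\A(B_{2\epsilon})$ with $\omega(h)=\tilde E$. Thus, the energy of the cube is exactly $n\tilde E$.

The same commutativity shows that the joint state of the $j$th register and the algebra $\A_j$ of the $j$th translate of $B_{2\epsilon}$ is unaffected by the other copies. Using eq.\ (\ref{super}) and then monotonicity, we find for any $\N$ containing all of the $\A_j$ that
\begin{equation}
S^{1\cdots n}_\N\ge\sum_jS^j_\N\ge\sum_jS^j_{\A_j}\ge n\tilde S .
\label{entropy}
\end{equation}
Taking $\N$ to be the algebra of the cube, we obtain $F(T,L)\ge n(\tilde S-\tilde E/T)$. On dividing by $L^3$ and letting $L\to\infty$, $\epsilon\to0$ and $v\to V$, we arrive at eq.\ (\ref{PV}). When $B$ is itself a cube of side $L$, eq.\ (\ref{PV}) says that $TF(T,L)/L^3\le P(T)$, so the lower limit in eq.\ (\ref{eos}) is a limit. In particular, whenever $P(T)$ is finite, large cubes attain eq.\ (\ref{uw}) up to an error $o(V)$.

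So far we have used only assumptions (i)--(iii). To compare $P$ with the pressure of statistical mechanics, we must assume that the latter is defined. We therefore assume (iv) that the theory can be placed on a torus of side $L$, with a Hamiltonian $H_L\ge0$, a ground state $\Omega_L$ of zero energy, and a finite partition function $Z_L(T)$, in the following sense. For each bounded region and all large $L$, the algebra of the region is represented normally at every position on the torus. Representations at disjoint positions commute, and $H_L$ generates $\alpha_t$ on the algebra of any subregion for as long as its causal shadow stays within the region. The expectation values $\omega_L$ in $\Omega_L$ are independent of position and tend to $\omega$ as $L\to\infty$. These properties are verified for the free massless scalar field in the Appendix.

Now apply $Y$ to $\Omega_L$ instead of $\Omega$, and let $\rho_L$ be the resulting state of the field. By eq.\ (\ref{energy}), its energy is $n\omega_L(h)$, and $\omega_L(h)\to\tilde E$. By eq.\ (\ref{entropy}), with $\N$ the algebra of all bounded operators, its von Neumann entropy is at least $n\tilde S_L$. Here $\tilde S_L$ is the entropy of one cell computed with $\omega_L$ in place of $\omega$, and $\liminf\tilde S_L\ge\tilde S$ by lower semicontinuity. The Gibbs variational principle gives
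\begin{equation}
\ln Z_L(T)\ge S_{\rm vN}(\rho_L)-\Tr\,\rho_LH_L/T\ge n[\tilde S_L-\omega_L(h)/T].
\end{equation}
Taking limits as before, we obtain eq.\ (\ref{PV}) with $P$ replaced by
\begin{equation}
P_{\rm Gibbs}(T)=T\liminf_{L\to\infty}L^{-3}\ln Z_L(T).
\end{equation}
Applying this to cubes shows that $P\le P_{\rm Gibbs}$. This proves that eq.\ (\ref{uw}) holds with the ordinary bulk equation of state, whether or not the fields interact.

For example, if $P_{\rm Gibbs}=N\pi^2T^4/45$, as in the model of \cite{bek94,pw}, every filling of every rectangular box obeys
\begin{equation}
S\le\frac43\left(\frac{N\pi^2V}{15}\right)^{1/4}E^{3/4}.
\label{rad}
\end{equation}
For the free massless scalar field ($N=1/2$) we show in the Appendix that $P=P_{\rm Gibbs}$, so the coefficient cannot be lowered. No condition has been placed on the wavelengths present in the box or on the ratios of its sides. Exceptions of the kind cited in \cite{bek99} therefore cannot occur once the box, walls included, is described by a filling and its entropy by eq.\ (\ref{defS}).

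\section{Validity of the GSL, with a margin, for ``thick'' boxes}

We now return to the black hole. As in \cite{pw}, we suppose that the box is lowered reversibly, so that the change in generalized entropy is determined by its state at the moment of release. We take this state to be a filling of the Hartle-Hawking state, which describes the undisturbed atmosphere. The region $B$ must be large enough to contain whatever part of the atmosphere the box disturbs. Energies and entropies are then measured relative to those of the displaced atmosphere. They correspond to the excess energy and to the difference $S-S_{\rm th}$ that arise from eq.\ (12) of \cite{pw}, so the work done against buoyancy is already accounted for.

For a static black hole, the modular operator of the exterior algebra $\W$ in the Hartle-Hawking state is $\exp(-H_\infty/T_{\rm bh})$, where $H_\infty$ generates Killing time translations \cite{sewell}. When the excess Killing energy is absorbed, the first law and eq.\ (\ref{casini}) give
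\begin{equation}
\Delta S_{\rm bh}=\langle\Psi,H_\infty\Psi\rangle/T_{\rm bh}=S_\W+D(\rho\|\omega)_\W\ge S_\W\ge S .
\label{known}
\end{equation}
This is the known field-theoretic form of the result of \cite{pw} (see \cite{casini,lx,kf}).

To go further, we approximate the redshift factor by $\chi=\kappa l$, where $l$ is proper distance from the horizon and $\kappa=2\pi T_{\rm bh}$. The exterior is then a Rindler wedge, $\omega$ is the Minkowski vacuum, and $H_\infty=\kappa K$, with $K$ the boost generator. Let $\W_l$ be the algebra of the wedge lying above height $l$, so that $\W=\W_0$. We assume the Bisognano-Wichmann property \cite{bw}, which holds in any Wightman theory:
\begin{equation}
-\ln\Delta_{\W_l}=2\pi(K-lH).
\label{bw}
\end{equation}
Suppose that $B$ lies above height $l_1$. As in \cite{bc}, we compare two wedges. Equations (\ref{bw}) and (\ref{casini}) yield\footnote{If $\Delta S_{\rm bh}$ is infinite there is nothing to prove. Otherwise, by eq.\ (\ref{casini}) and monotonicity, $K$ and $K-l_1H$ both have finite absolute first moments in $\Psi$. For any such generator $J$, $\|(e^{i\theta J}-1)\Psi\|^2=o(\theta)$, as in eq.\ (\ref{m}). The expectation value of the group relation between the two boosts and the translations may therefore be differentiated term by term at $\theta=0$.}
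\begin{equation}
\Delta S_{\rm bh}=2\pi l_1E+S_{\W_{l_1}}+D(\rho\|\omega)_{\W_{l_1}}\ge2\pi l_1E+S .
\label{two}
\end{equation}
Inserting $E\ge Ve(S/V)$ from the previous section, we obtain eq.\ (\ref{main}). For the equation of state leading to eq.\ (\ref{rad}), and $S\ge0$, it reads
\begin{equation}
\Delta S_{\rm bh}-S\ge2\pi l_1\left(\frac{15}{N\pi^2V}\right)^{1/3}\left(\frac{3S}{4}\right)^{4/3}.
\end{equation}
Thus, the entropy produced grows faster than the entropy dropped in. The reversible process of \cite{pw}, in which the contents of the box match the atmosphere, corresponds to $\rho=\omega$ and $S=0$.

The extra term in eq.\ (\ref{main}) is optimal up to the variation of the redshift across the box. Indeed, the Appendix gives fillings of large cubes by coherent states of the free scalar field for which $E=Ve(S/V)+o(V)$, with $E/V$ bounded away from zero. The energy density of a coherent state is nonnegative, so $\Delta S_{\rm bh}\le2\pi l_2E$, where $l_2$ is the height of the top of the cube. Since $l_2/l_1$ may be taken arbitrarily close to $1$, the coefficient $2\pi$ cannot be increased.

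It should be noted that $S$ is the entropy in the box, as in \cite{pw}. Because of vacuum correlations, the entropy $S_\W$ of the entire exterior exceeds it by some amount $Q$, with $0\le Q\le S_{\rm vN}-S$. If $S_\W$ is used in the generalized entropy, eqs.\ (\ref{known}) and (\ref{main}) give
\begin{equation}
\Delta S'\ge\max\{0,\;2\pi l_1Ve(S/V)-Q\}.
\end{equation}
There are two ways to control $Q$. First, suppose that the box is prepared in one of $d$ microstates, and that a measurement within the box identifies the microstate with error probability $p$. Then Holevo's bound and Fano's inequality give $Q\le p\ln d-p\ln p-(1-p)\ln(1-p)$.

Second, suppose that the $A_i$ belong to a smaller region $B_0$, separated from the boundary of $B$ by an empty collar. Exchanging $\A(B)$ with its commutant inverts the spatial derivative in eq.\ (\ref{defS}), so $S_{\A(B)'}=-S$. The entropy of the register is $S_{\rm vN}$. Hence $S_{\rm vN}-S$ is the mutual information between the register and $\A(B)'$. The register is the output of a channel acting on $\A(B_0)$, so $Q$ is at most the vacuum mutual information between $\A(B_0)$ and $\A(B)'$. This bound is independent of the filling.

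\section{Bekenstein's bound}

In \cite{pw}, eq.\ (\ref{bek}) was derived for boxes that float very near the horizon in an atmosphere of radiation, and the precise meaning of $R$ was left open. Longo \cite{longo}, using an inequality of Buchholz, D'Antoni and Longo \cite{bdl}, proved that $-\ln\Delta_{\A(B)}\le2\pi RH$ whenever $B$ lies between parallel planes a distance $2R$ apart. We now show that the planes are not needed. Let $\tau({\bf x})$ be the distance between $B$ and $B+{\bf x}$, and define
\begin{equation}
R_*=\inf_{\tau({\bf x})>0}\frac{|{\bf x}|^2-\tau({\bf x})^2}{4\tau({\bf x})} .
\label{Rstar}
\end{equation}
We shall prove that, {\it under assumptions (i)--(iii), every filling of $B$ satisfies}
\begin{equation}
S+D(\rho\|\omega)_{\A(B)}\le2\pi R_*E .
\label{newbek}
\end{equation}
As in Fredenhagen's proof of the cluster theorem \cite{fred}, we exploit the vanishing of a commutator on a finite interval by analytic continuation.

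Fix ${\bf x}$ with $\tau=\tau({\bf x})>0$, and put $r_1=|{\bf x}|-\tau$ and $r_2=|{\bf x}|+\tau$. Since $B$ is open, $r_1>0$. Let $\Pi$ be the momentum along ${\bf x}$. A translation by time $t$ and distance $r$ along ${\bf x}$ is implemented by
\begin{equation}
U(u,v)=\exp[iu(H-\Pi)/2+iv(H+\Pi)/2],\qquad u=t+r,\quad v=t-r .
\end{equation}
By assumption (ii), $U$ extends to a holomorphic family of contractions for $u$ and $v$ in the upper half plane. If $u$ and $-v$ both lie in $(r_1,r_2)$, then $|t|<\tau-\bigl|r-|{\bf x}|\bigr|$, so $U$ carries $\A(B)$ into its commutant. Write $\Delta=\Delta_{\A(B)}$. For such $u,v$ and any $A\in\A(B)$, the operator $A'=UAU^*$ satisfies
\begin{equation}
\|\Delta^{-1/2}UA\Omega\|=\|\Delta^{-1/2}A'\Omega\|=\|A'^*\Omega\|=\|A^*\Omega\|=\|\Delta^{1/2}A\Omega\| .
\end{equation}
Since $\A(B)\Omega$ is a core for $\Delta^{1/2}$, it follows that
\begin{equation}
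\|\Delta^{-1/2}U(u,v)\Delta^{-1/2}\|\le1\qquad\text{for }u,-v\in(r_1,r_2).
\label{contr}
\end{equation}

Now fix $\beta>0$, let $\theta_j=\arctan(r_j/\beta)$ and $\gamma=\theta_1+\theta_2$, and define on the upper half plane
\begin{equation}
v(z)=\beta\,\frac{z\cos\gamma-\beta\sin\gamma}{z\sin\gamma+\beta\cos\gamma},\qquad
\sigma(z)=\frac1{2\pi i}\ln\frac{z-r_2}{z-r_1}+ic .
\end{equation}
The map $v$ preserves the upper half plane and fixes $i\beta$. It sends $\beta\tan\theta$ to $\beta\tan(\theta-\gamma)$, and hence sends $(r_1,r_2)$ to $(-r_2,-r_1)$. The real part of $\sigma$ lies between $0$ and $1/2$. On the real axis it equals $1/2$ on $(r_1,r_2)$ and vanishes elsewhere. We choose the real constant $c$ so that $\sigma(i\beta)$ is real, in which case $\sigma(i\beta)=\sigma_0=(\theta_2-\theta_1)/2\pi$.

For a vector $\zeta$ with compact spectral support with respect to $\ln\Delta$, consider
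\begin{equation}
G(z)=\bigl\langle\Delta^{-\overline{\sigma(z)}}\zeta,\;U(z,v(z))\,\Delta^{-\sigma(z)}\zeta\bigr\rangle .
\end{equation}
This function is bounded and holomorphic, and it extends continuously to the real axis except at finitely many points. On $(r_1,r_2)$ we have $|G|\le\|\zeta\|^2$ by eq.\ (\ref{contr}). On the rest of the real axis the same bound holds because all of the operators are unitary. Therefore $|G(i\beta)|\le\|\zeta\|^2$. Since $U(i\beta,i\beta)=e^{-\beta H}$, this says that
\begin{equation}
\langle\xi,e^{-\beta H}\xi\rangle\le\|\Delta^{\sigma_0}\xi\|^2
\end{equation}
for $\xi=\Delta^{-\sigma_0}\zeta$, and by continuity for all $\xi$ in the domain of $\Delta^{\sigma_0}$. The components of $\Psi$ lie in the domain of $\Delta^{1/2}$, so
\begin{equation}
\frac{1-\|\Delta^{\sigma_0}\Psi\|^2}{2\sigma_0}\le\frac{1-\langle\Psi,e^{-\beta H}\Psi\rangle}{2\sigma_0}\le\frac{\beta}{2\sigma_0}\,E .
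\end{equation}
As $\beta\to0$, the left side tends to $-\langle\Psi,\ln\Delta\,\Psi\rangle$ by monotone convergence, while
\begin{equation}
\frac{\beta}{2\sigma_0}\to\frac{\pi r_1r_2}{r_2-r_1}=2\pi\,\frac{|{\bf x}|^2-\tau^2}{4\tau}.
\end{equation}
In view of eq.\ (\ref{casini}), this proves eq.\ (\ref{newbek}).

If $B$ has width $w$, we may take ${\bf x}$ normal to the two bounding planes. Then $\tau\ge|{\bf x}|-w$, and letting $|{\bf x}|\to\infty$ gives $R_*\le w/2$. Thus eq.\ (\ref{newbek}) contains the bound of \cite{longo} for our fillings. On the other hand, let $B$ be a stack of parallel plates of thickness $w$, repeated with period $4w$. A displacement by $2w$ normal to the plates gives $\tau=w$, so
\begin{equation}
R_*\le3w/4 ,
\end{equation}
however large and numerous the plates may be. The width of the stack, by contrast, can be arbitrarily large in every direction.

Finally, inserting eq.\ (\ref{newbek}) in eq.\ (\ref{two}) and combining the result with eq.\ (\ref{main}), we obtain
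\begin{equation}
\Delta S_{\rm bh}-S\ge l_1\max\left\{2\pi Ve(S/V),\;S/R_*\right\}.
\end{equation}
The first term is sensitive to the particle content of the theory, and the second is independent of it. Both the Unruh-Wald bound and Bekenstein's bound thus follow from locality and positivity of energy, and each gives a lower limit on the entropy produced when the box is dropped in.

\appendix
\section{The free massless scalar field}

We first verify assumption (iv). We use antiperiodic boundary conditions, which remove the zero mode, so that $L^{-3}\ln Z_L\to\pi^2T^3/90$. Commutativity, independence of position and the local agreement of the dynamics follow from the field equation and the canonical commutation relations. Both $\omega_L$ and $\omega$ are quasifree Hadamard states on any fixed bounded region, so their local representations are quasiequivalent \cite{verch}. It remains to prove convergence.

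The difference of the two Euclidean Green functions is harmonic near the origin, and by scaling it has the form $L^{-2}g(x/L)$ with $g$ fixed. Hence, on any fixed region, the covariances of the Cauchy data in $\omega_L$ and $\omega$ differ by a smooth kernel $r_L$ which tends to zero with all of its derivatives. Cut off $r_L$ smoothly outside of $B\times B$, expand it in a Fourier series on a fixed larger cube, and polarize each term. This gives $r_L=r_+-r_-$ on $B\times B$, where $r_\pm$ are the covariances of Gaussian random Cauchy data $f_\pm$, supported in a fixed bounded set, whose mean square Sobolev norms tend to zero.

Displacing $\omega$ at random by $f_+$ and $\omega_L$ at random by $f_-$ produces the same state on $\A(B)$, since the covariances then agree. A displacement by $f$ changes a Fock vacuum, in norm, by at most twice the one-particle norm of $f$. That norm is bounded by a Sobolev norm, uniformly in large $L$. Consequently, $\|\omega_L-\omega\|\to0$ on $\A(B)$, and eq.\ (\ref{rad}) holds for this field with no further assumption.

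We now show that eq.\ (\ref{rad}) is asymptotically attained. Choose a smooth real function $w$, supported in $(0,1+\delta)$, with $\sum_nw(y+n)^2=1$. Multiply the real orthonormal Fourier modes of a cube of side $L$, continued periodically, by $\prod_{a=1}^3w(x_a/L)$. The resulting functions $f_j$ are orthonormal in $L^2(\mathbb{R}^3)$ and are supported in a cube $B$ of side $(1+\delta)L$. Keep those whose wave numbers $k_j$ lie in a fixed compact subinterval of $(0,\infty)$. There are $O(L^3)$ of them. Their Fourier transforms are concentrated within $O(1/L)$ of the original wave vectors, so
\begin{equation}
(f_j,|\nabla|^\nu f_j)=k_j^\nu\,[1+o(1)],\qquad\nu=-1,1,2,
\label{modes}
\end{equation}
uniformly in $j$. The canonical pairs $q_j=\phi(f_j)$ and $p_j=\dot\phi(f_j)$ generate a type I factor $\N\subset\A(B)$. By eq.\ (\ref{modes}), $\omega(q_j^2)\omega(p_j^2)\to1/4$, so each pair is nearly pure in the vacuum. By subadditivity, the vacuum entropy of $\N$ is $o(L^3)$.

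Displace the $q_j$ and $p_j$ by independent centered Gaussian variables of variances $n_j/k_j$ and $n_jk_j$, where $n_j=(e^{k_j/T}-1)^{-1}$. By eq.\ (\ref{modes}), the mean energy is $\sum_jn_jk_j+o(L^3)$. The output entropy of a product of such additive noise channels is smallest when each oscillator starts in its ground state \cite{ghg}. Hence the entropy of $\N$ after the displacement is at least $\sum_j[(n_j+1)\ln(n_j+1)-n_j\ln n_j]$. By lower semicontinuity, we lose arbitrarily little by replacing the Gaussian distribution with a finite sample having nearly the same second moments. We thereby obtain a filling of $B$ with
\begin{equation}
S-E/T\ge S_\N-E/T\ge-\sum_j\ln(1-e^{-k_j/T})-o(L^3).
\end{equation}
Letting $L\to\infty$, and then letting $\delta\to0$ and the interval of wave numbers exhaust $(0,\infty)$, we find $P(T)\ge\pi^2T^4/90$. Thus $P=P_{\rm Gibbs}$. Along a diagonal sequence of these fillings, $E/V\to\pi^2T^4/30$ and $Ve(S/V)\ge TS-PV\ge E-o(V)$, as was used in Section IV.

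\begin{thebibliography}{99}
\bibitem{bek73} J.D. Bekenstein, Phys. Rev. D {\bf 7}, 2333 (1973); {\bf 9}, 3292 (1974).
\bibitem{bek81} J.D. Bekenstein, Phys. Rev. D {\bf 23}, 287 (1981).
\bibitem{uw82} W.G. Unruh and R.M. Wald, Phys. Rev. D {\bf 25}, 942 (1982).
\bibitem{uw83} W.G. Unruh and R.M. Wald, Phys. Rev. D {\bf 27}, 2271 (1983).
\bibitem{bek94} J.D. Bekenstein, Phys. Rev. D {\bf 49}, 1912 (1994).
\bibitem{pw} M.A. Pelath and R.M. Wald, Phys. Rev. D {\bf 60}, 104009 (1999).
\bibitem{bek99} J.D. Bekenstein, Phys. Rev. D {\bf 60}, 124010 (1999), gr-qc/9906058.
\bibitem{cpt} Entropy {\bf 14}, 736 (2012), doi:10.3390/e14040736.
\bibitem{ga} S.J. Garratt and D.A. Abanin, arXiv:2604.14143.
\bibitem{mmr} D. Marolf, D. Minic and S.F. Ross, Phys. Rev. D {\bf 69}, 064006 (2004).
\bibitem{casini} H. Casini, Class. Quantum Grav. {\bf 25}, 205021 (2008).
\bibitem{wall} A.C. Wall, Phys. Rev. D {\bf 85}, 104049 (2012).
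\bibitem{lx} R. Longo and F. Xu, arXiv:1802.07184.
\bibitem{kf} J. Kudler-Flam, S. Leutheusser, A.A. Rahman, G. Satishchandran and A.J. Speranza, arXiv:2312.07646.
\bibitem{bc} D.D. Blanco and H. Casini, Phys. Rev. Lett. {\bf 111}, 221601 (2013).
\bibitem{longo} R. Longo, arXiv:2409.14408.
\bibitem{hl} S. Hollands and R. Longo, arXiv:2501.03849.
\bibitem{hlm} S. Hollands, R. Longo and G. Morsella, arXiv:2602.03606.
\bibitem{haag} R. Haag, {\it Local Quantum Physics}, 2nd ed. (Springer, Berlin, 1996).
\bibitem{page} D.N. Page, J. High Energy Phys. 10 (2008) 007, hep-th/0007238.
\bibitem{op} M. Ohya and D. Petz, {\it Quantum Entropy and Its Use} (Springer, Berlin, 1993), Chaps. 4 and 5.
\bibitem{bousso} R. Bousso, Phys. Rev. Lett. {\bf 119}, 140501 (2017).
\bibitem{hw} P. Hayden and J. Wang, arXiv:2309.07436.
\bibitem{polya} G. P\'olya, Proc. London Math. Soc. (3) {\bf 11}, 419 (1961).
\bibitem{fisher} M.E. Fisher, Arch. Ration. Mech. Anal. {\bf 17}, 377 (1964).
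\bibitem{sewell} G.L. Sewell, Ann. Phys. (N.Y.) {\bf 141}, 201 (1982).
\bibitem{bw} J.J. Bisognano and E.H. Wichmann, J. Math. Phys. {\bf 16}, 985 (1975); {\bf 17}, 303 (1976).
\bibitem{bdl} D. Buchholz, C. D'Antoni and R. Longo, Commun. Math. Phys. {\bf 129}, 115 (1990); {\bf 270}, 267 (2007).
\bibitem{fred} K. Fredenhagen, Commun. Math. Phys. {\bf 97}, 461 (1985).
\bibitem{verch} R. Verch, Commun. Math. Phys. {\bf 160}, 507 (1994).
\bibitem{ghg} V. Giovannetti, A.S. Holevo and R. Garc\'ia-Patr\'on, Commun. Math. Phys. {\bf 334}, 1553 (2015).
\end{thebibliography}
\end{document}
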